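\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Xirr}{X^{\mathrm{irr}}(M_\varphi)}
\newcommand{\Xfix}{X_\varphi(S)}
\newcommand{\bphi}{\overline{\varphi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A trace formula for once-punctured torus bundles]
{A trace formula for character varieties of once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
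This note gives a short algebraic proof of the theorem of Stephan Tillmann and Youheng Yao that restriction to the fibre makes the non-abelian part of the $\SL(2,\C)$--character variety of a hyperbolic once-punctured torus bundle a two-fold branched cover of the curve fixed by the monodromy. The main step is to compute the trace of a linear map on $2\times2$ matrices in two ways. This produces equations for the cover, from which its fibres and its branching are read off. Essential surfaces, twisted cohomology and deformation theory are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a theorem of Tillmann and Yao~\cite{TY}, which builds on work of Boyer, Luft and Zhang~\cite{BLZ}. Let $M_\varphi$ be an orientable hyperbolic once-punctured torus bundle with fibre $S$, monodromy $\varphi$ and longitude $\lambda$. Write $X(\,\cdot\,)$ for the $\SL(2,\C)$--character variety, and $\Xirr$ for the union of those Zariski components of $X(M_\varphi)$ in which an irreducible character occurs. Restriction of characters defines a map $r$ from $X(M_\varphi)$ to the set $\Xfix\subset X(S)$ of characters fixed by the monodromy.

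Let $\varphi_*$ be the action of $\varphi$ on $H_1(S)$, and put $b_1(\varphi)=\dim H^1(M_\varphi;\Z_2)$. Characters can be multiplied by the epimorphism $\varepsilon\colon\pi_1(M_\varphi)\to\{\pm1\}$ that kills $\pi_1(S)$.

\begin{theorem}[Tillmann--Yao]\label{thm:main}
For every hyperbolic once-punctured torus bundle $M_\varphi$, the following hold.
\begin{enumerate}
\item All Zariski components of $\Xirr$ have dimension one.
\item The map $r\colon\Xirr\to\Xfix$ is a two-fold branched covering, and its fibres are the orbits of $\langle\varepsilon\rangle$.
\item It ramifies exactly at the binary dihedral characters in $X(M_\varphi(\lambda))\subset X(M_\varphi)$, and these are simple points of $X(M_\varphi)$.
\item The Euler characteristics satisfy
\[
\chi(\Xirr)=2\chi(\Xfix)-\tfrac12\,|2+\tr\varphi_*|+2^{\,b_1(\varphi)-2}.
\]
\end{enumerate}
\end{theorem}

That $r$ is two-to-one over the irreducible characters in $\Xfix$ is an easy general fact about mapping tori; see March\'e~\cite[\S2.4.2]{Marche}. The work lies in the dimensions and in the behaviour over reducible characters. The proof in \cite{TY}, which is the only earlier one we know, treats these with separate tools. It bounds dimensions from above using the classification of essential surfaces in $M_\varphi$ and Culler--Shalen theory, and from below using a theorem of Thurston. It obtains surjectivity from a deformation theorem of Heusener and Porti~\cite{HP} and a computation of twisted Alexander polynomials. It excludes reducible ramification points with a lemma of Porti~\cite{Porti}, and it takes from \cite{BLZ} the count of the binary dihedral characters and the fact that they are simple points.

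We use none of these results. Let $a,b$ generate $\pi_1(S)$, let $t$ be a meridian, and let $v_0,v_1,v_2,v_3$ be the traces of $t,ta,tb,tab$. Theorem~\ref{thm:main} is deduced from the following global description.

\begin{theorem}\label{thm:equations}
There are polynomial functions $P_{ij}$ on $X(S)=\C^3$, given by \eqref{eq:P} below, such that
\[
\Xirr=\{(\xi,v)\in\Xfix\times\C^4 \mid v_iv_j=P_{ij}(\xi)\text{ for }0\le i,j\le3\}.
\]
The map $r\colon\Xirr\to\Xfix$ is finite and surjective, and it induces an isomorphism of affine algebraic sets $\Xirr/\langle\varepsilon\rangle\cong\Xfix$.
\end{theorem}

The point is that $v_iv_j$ is the trace of a linear map on the matrix algebra, and that this map can be written down in the basis $1,a,b,ab$ without knowing the image of $t$. The resulting identity persists in the limit, so reducible characters need not be deformed.

The proof is arranged as follows. After describing the restriction map (\S\ref{sec:restriction}), we check directly that $\Xfix$ is a curve (\S\ref{sec:dimension}) and prove Theorem~\ref{thm:equations} (\S\ref{sec:formula}). We then find the ramification points (\S\ref{sec:reducible}) and their local structure (\S\ref{sec:irreducible}). Section~\ref{sec:example} works out an example. The further results of \cite{TY}, such as those on projective characters and on transversality to the lines of reducible characters, are not reproved.

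Several ingredients have precedents. The strategy of restricting to the fibre and the description of the dihedral characters come from \cite{BLZ,TY}. The use of the basis $1,a,b,ab$ is classical; see \cite{BH,Marche}. Cerbu, Gunther, Magee and Peilen~\cite{CGMP} control degrees of trace maps, and hence their fixed points, by means of monotone words and the torus covering the Cayley cubic; the first half of \S\ref{sec:dimension} uses the same two devices. Stronger results on curves invariant under such maps are due to Cantat and Loray~\cite{CL}. The second half of \S\ref{sec:dimension} shares with Thurston's bound the idea that the boundary makes one equation redundant.

\section{Preliminaries}

Everything in this section is classical. References for \S\ref{sec:F2} and \S\ref{sec:basic} are \cite{CS,Goldman}.

\subsection{The free group of rank two}\label{sec:F2}

Put $\Gamma=\pi_1(S)=\langle a,b\rangle$ and $(e_0,e_1,e_2,e_3)=(1,a,b,ab)$. The traces $x,y,z$ of $a,b,ab$ identify $X(S)$ with $\C^3$. The trace of $\lambda$ is $\Delta+2$, where
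\[
\Delta=x^2+y^2+z^2-xyz-4,
\]
and $\Delta=0$ is the set of reducible characters. This set is the image of the torus $\T=\Hom(\Gamma,\C^*)$ under the map $\nu(h)=h+h^{-1}$, whose fibres are the sets $\{h,h^{-1}\}$.

The critical points of $\Delta$ are the origin and the four points $(\pm2,\pm2,\pm2)$ with $xyz=8$. They are non-degenerate, since the Hessian determinant $8-2xyz-2(x^2+y^2+z^2)$ takes the values $8$ and $-32$ there.

By the Cayley--Hamilton theorem, the images $A,B\in\SL(2,\C)$ of $a,b$ satisfy
\begin{equation}\label{eq:CH}
A^2=xA-1,\qquad B^2=yB-1,\qquad AB+BA=yA+xB+z-xy.
\end{equation}
These rules, with their consequences $A^{-1}=x-A$ and $B^{-1}=y-B$, reduce any word in $A^{\pm1},B^{\pm1}$ to a combination of $1,A,B,AB$. So for each $\gamma\in\Gamma$ there are $c_k(\gamma)\in\Z[x,y,z]$ such that
\begin{equation}\label{eq:span}
\sigma(\gamma)=\sum_{k=0}^3c_k(\gamma)\,\sigma(e_k)
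\end{equation}
whenever $A=\sigma(a)$ and $B=\sigma(b)$ are elements of a $\C$--algebra that satisfy \eqref{eq:CH}. If $\sigma\colon\Gamma\to\SL(2,\C)$ is irreducible, then its image spans $M_2(\C)$ by Burnside's theorem, and so the $\sigma(e_k)$ are a basis of $M_2(\C)$.

Give $A,B,x,y$ degree one and $z$ degree two. The rules \eqref{eq:CH} never raise the degree. Hence the trace of a positive word of length $n$ is a polynomial in $x,y,z$ of degree at most $n$ in this weighted sense.

\subsection{Once-punctured torus bundles}\label{sec:bundles}

We have
\[
\pi_1(M_\varphi)=\langle\,\Gamma,t\mid t^{-1}\gamma t=\varphi(\gamma)\text{ for }\gamma\in\Gamma\,\rangle,
\]
where $\varphi_*\in\SL(2,\Z)$ and $|\tr\varphi_*|>2$. The set $\Xfix$ consists of the fixed points of the polynomial map $\bphi(\xi)=\xi\circ\varphi$ of $\C^3$.

Two standard facts normalise $\bphi$. First, abelianisation identifies $\operatorname{Out}(\Gamma)$ with $\GL(2,\Z)$~\cite{Nielsen}. Second, one of $\pm\varphi_*$ is conjugate to a product of the matrices
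$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$
in which both occur \cite[Proposition~2.1]{Gueritaud}. Inner automorphisms and $(a,b)\mapsto(a^{-1},b^{-1})$ act trivially on $X(S)$. So we may choose $a,b$ such that $\bphi$ is also induced by a composition $\psi$ of the substitutions $(a,b)\mapsto(a,ba)$ and $(a,b)\mapsto(ab,b)$, with $\psi(a)$ a positive word of length at least two. The two substitutions send $(x,y,z)$ to $(x,z,xz-y)$ and $(z,y,yz-x)$ respectively. It follows that
\begin{equation}\label{eq:invariance}
\Delta\circ\bphi=\Delta\qquad\text{and}\qquad\det D\bphi=1.
\end{equation}

\subsection{Characters of the bundle}\label{sec:basic}

Let $v_i$ be the trace of $te_i$. The functions $x,y,z,v_0,\dots,v_3$ embed $X(M_\varphi)$ as an algebraic subset of $\C^3\times\C^4$. In these coordinates,
\[
r(\xi,v)=\xi\qquad\text{and}\qquad\varepsilon\cdot(\xi,v)=(\xi,-v).
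\]
The Vogt--Fricke relation between the traces of three matrices \cite[\S1]{Goldman} reads
\begin{equation}\label{eq:Fricke}
-\Delta=\sum_{i=0}^3v_i^2-x(v_0v_1+v_2v_3)-y(v_0v_2+v_1v_3)+zv_1v_2+(xy-z)v_0v_3.
\end{equation}
We only use that the right-hand side is a quadratic form in $v$ with polynomial coefficients.

The reducible characters form a Zariski closed set, and each has the form $\eta+\eta^{-1}$ for a homomorphism $\eta$ to $\C^*$. An irreducible representation is determined up to conjugacy by its character. A character is \textbf{binary dihedral} if it comes from a representation with image a non-abelian binary dihedral group; the quaternion group is included. A point of an algebraic set is \textbf{simple} if just one Zariski component passes through it and that component is smooth there.

\section{Character varieties of once-punctured torus bundles}

\subsection{The restriction map}\label{sec:restriction}

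If $\rho$ is an irreducible representation of $\Gamma$ with character in $\Xfix$, then $\rho\circ\varphi$ is conjugate to $\rho$, and hence $\rho$ extends to $\pi_1(M_\varphi)$. So the image of $r$ contains $\Xfix\setminus\{\Delta=0\}$.

A reducible character $\nu(h)$ lies in $\Xfix$ exactly when $h\circ\varphi=h^{\pm1}$. For each sign the solutions $h$ form a group of order $|\det(\varphi_*\mp1)|=|2\mp\tr\varphi_*|$, which is not zero. Therefore
\begin{equation}\label{eq:finite}
\Xfix\cap\{\Delta=0\}\ \text{ is finite.}
\end{equation}
Put $\mathcal B=\{\nu(h)\mid h\circ\varphi=h^{-1}\neq h\}$. The solutions of $h\circ\varphi=h^{-1}=h$ are the $\varphi$--invariant homomorphisms $\Gamma\to\{\pm1\}$. Each extends to $\pi_1(M_\varphi)$ in two ways, so there are $2^{b_1(\varphi)-1}$ of them. Thus
\begin{equation}\label{eq:count}
|\mathcal B|=\tfrac12\,|2+\tr\varphi_*|-2^{\,b_1(\varphi)-2}.
\end{equation}

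\begin{lemma}\label{lem:dihedral}
The irreducible characters of $M_\varphi$ with $\Delta=0$ are the points $(\xi,0)$ with $\xi\in\mathcal B$. They are precisely the binary dihedral characters in $X(M_\varphi(\lambda))$, and each is the only point of $X(M_\varphi)$ in its fibre.
\end{lemma}

\begin{proof}
Let $\rho$ be irreducible, and let $\Gamma$ act on an invariant line $\ell$ by $h\in\T$. Then $\rho(t)\ell$ is a different line, and $\Gamma$ acts on it by $h\circ\varphi$. So $h\circ\varphi=h^{-1}$. Moreover $h\neq h^{-1}$, for otherwise $\rho(\Gamma)$ is central and $\rho$ is abelian. Hence $\Gamma$ has only these two invariant lines, and $\rho(t)$ swaps them. In a suitable basis,
\[
\rho(\gamma)=\begin{pmatrix}h(\gamma)&0\\0&h(\gamma)^{-1}\end{pmatrix}\quad(\gamma\in\Gamma),
\qquad
\rho(t)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Conversely, if $h\circ\varphi=h^{-1}\neq h$, then these formulae define an irreducible representation with character $(\nu(h),0)$. It kills $\lambda$, and it is binary dihedral because $h$ has finite order. Any binary dihedral character in $X(M_\varphi(\lambda))$ is irreducible and has $\Delta=0$, so it is one of these. Finally, a reducible character of $M_\varphi$ restricts to some $\nu(h)$ with $h\circ\varphi=h$, and such a point is not in $\mathcal B$.
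\end{proof}

\subsection{Dimensions}\label{sec:dimension}

\begin{proposition}\label{pro:curve}
Every Zariski component of $\Xfix$ has dimension one.
\end{proposition}

\begin{proof}
Suppose first that $\Xfix$ contains the zero set of an irreducible polynomial $f$. Then $f$ divides $g=x\circ\bphi-x$, where $x\circ\bphi$ is the trace of the positive word $\psi(a)$. Let this word have $k$ letters $a$ and $l$ letters $b$, so that $k+l\ge2$. In the coordinates $s=h(a)$, $p=h(b)$ on $\T$,
\[
g\circ\nu=s^kp^l+s^{-k}p^{-l}-s-s^{-1}.
\]
Use the weighted degree of \S\ref{sec:F2} for polynomials in $x,y,z$, and the highest total degree of a term for Laurent polynomials in $s,p$. Both degrees are additive on products, and composing with $\nu$ never raises the degree. Since $\deg g\le k+l=\deg(g\circ\nu)$, it preserves the degree of $g$, and therefore of each factor of $g$. So $f\circ\nu$ has positive degree. Being invariant under $h\mapsto h^{-1}$, it is not a monomial. It therefore vanishes on a curve in $\T$, contrary to \eqref{eq:finite}.

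Suppose next that $\xi$ is an isolated point of $\Xfix$. Let $f_1,f_2,f_3$ be the coordinates of $\bphi-\mathrm{id}$, and let $I$ be the ideal they generate in the local ring of $\C^3$ at $\xi$. They are a system of parameters of a regular local ring, so each is a non-zero-divisor modulo the other two \cite[\S17]{Matsumura}. By \eqref{eq:invariance} and Taylor's formula,
\[
0=\Delta\circ\bphi-\Delta=g_1f_1+g_2f_2+g_3f_3,\qquad\text{where } g_i\equiv\partial_i\Delta \pmod I.
\]
Hence each $g_i$ lies in $I$, and so does each $\partial_i\Delta$. In particular $\xi$ is a critical point of $\Delta$. As it is non-degenerate, the $\partial_i\Delta$ generate the maximal ideal. Then so do the $f_i$, which means that $D_\xi\bphi-1$ is invertible. But by \eqref{eq:invariance}, $D_\xi\bphi$ preserves the Hessian of $\Delta$ and has determinant one. This is a contradiction, since every element of $\SO(3,\C)$ has the eigenvalue $1$.
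\end{proof}

\subsection{The trace formula}\label{sec:formula}

Using the polynomials in \eqref{eq:span}, define
\begin{equation}\label{eq:P}
P_{ij}=\sum_{k=0}^3c_k\big(e_i^{-1}\varphi(e_k)\,e_j\big)\in\Z[x,y,z].
\end{equation}

\begin{lemma}\label{lem:formula}
At each point of $X(M_\varphi)$ with $\Delta\neq0$, we have $v_iv_j=P_{ij}(x,y,z)$.
\end{lemma}

\begin{proof}
For any matrices $U,V$, the endomorphism $W\mapsto UWV$ of $M_2(\C)$ has trace $\tr U\cdot\tr V$. Let $\rho$ have the given character. Then
\[
W\longmapsto\rho(te_i)^{-1}\,W\,\rho(te_j)
\]
has trace $v_iv_j$. It sends the basis vector $\rho(e_k)$ to $\rho(e_i^{-1}\varphi(e_k)e_j)$, so by \eqref{eq:span} its trace is also $P_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
Let $Y$ be the Zariski closure of $X(M_\varphi)\setminus\{\Delta=0\}$. It is an $\varepsilon$--invariant subset of $\Xirr$, and the equations $v_iv_j=P_{ij}$ hold on it by Lemma~\ref{lem:formula}. Since $v_i^2=P_{ii}$, the map $r|_Y$ is finite, and hence has closed image. This image contains $\Xfix\setminus\{\Delta=0\}$, which is dense in $\Xfix$ by \eqref{eq:finite} and Proposition~\ref{pro:curve}. So $r(Y)=\Xfix$.

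The products $v_iv_j$ determine $v$ up to sign. Hence $Y$ is the whole solution set in the statement. By Lemma~\ref{lem:dihedral}, an irreducible character with $\Delta=0$ is alone in its fibre, and so lies in $Y$. Thus $Y$ contains every irreducible character, and $Y=\Xirr$.

The $\varepsilon$--invariant regular functions on $Y$ are generated by $x,y,z$ and the $v_iv_j$, and hence by $x,y,z$ alone. As $r$ is surjective, $r^*$ is an isomorphism from $\C[\Xfix]$ onto this ring of invariants.
\end{proof}

\subsection{Reducible characters}\label{sec:reducible}

To see that $r$ does not ramify at a reducible character, we evaluate $P_{00}$ at the central characters. The representation $\sigma$ used for this is a quotient of the Magnus expansion, twisted by signs.

\begin{lemma}\label{lem:central}
If $h\colon\Gamma\to\{\pm1\}$ is a homomorphism with $h\circ\varphi=h$, then $P_{00}(\nu(h))=2+\tr\varphi_*$.
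\end{lemma}

\begin{proof}
Let $\Lambda$ be the exterior algebra of $H_1(S;\C)$, and write $[\gamma]$ for the homology class of $\gamma$. The elements
\[
\sigma(a)=h(a)(1+[a]),\qquad\sigma(b)=h(b)(1+[b])
\]
of $\Lambda$ satisfy \eqref{eq:CH} with $(x,y,z)=(2h(a),2h(b),2h(ab))=\nu(h)$, and the $\sigma(e_k)$ are a basis of $\Lambda$. By \eqref{eq:span}, $P_{00}(\nu(h))$ is the trace of the linear map $\sigma(e_k)\mapsto\sigma(\varphi(e_k))$.

For all $\gamma$ we have $\sigma(\gamma)\equiv h(\gamma)(1+[\gamma])$ modulo $\Lambda^2$. Since $h\circ\varphi=h$, the linear map takes $1,[a],[b],[a]\wedge[b]$ to $1,\alpha,\beta,\alpha\wedge\beta$, where $\alpha\equiv\varphi_*[a]$ and $\beta\equiv\varphi_*[b]$ modulo $\Lambda^2$. Its trace is therefore $1+\tr\varphi_*+\det\varphi_*$.
\end{proof}

\begin{proposition}\label{pro:fixed}
The fixed points of $\varepsilon$ in $\Xirr$ are the points $(\xi,0)$ with $\xi\in\mathcal B$.
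\end{proposition}

\begin{proof}
The fixed points are those with $v=0$, and they satisfy $\Delta=0$ by \eqref{eq:Fricke}. By Lemma~\ref{lem:dihedral}, it suffices to show that none of them is reducible. If $\eta+\eta^{-1}$ is such a point, then $\eta(te_i)^2=-1$ for all $i$. So $h=\eta|_\Gamma$ takes values in $\{\pm1\}$, and $h\circ\varphi=h$. Theorem~\ref{thm:equations} and Lemma~\ref{lem:central} give $0=v_0^2=2+\tr\varphi_*$, a contradiction.
\end{proof}

\subsection{Irreducible characters}\label{sec:irreducible}

It remains to describe $r$ near the binary dihedral characters.

\begin{proposition}\label{pro:local}
Let $\xi\in\mathcal B$. Then $\Xfix$ is smooth at $\xi$, and $(\xi,0)$ is a simple point of $X(M_\varphi)$. In suitable local coordinates at these points, $r$ is the map $u\mapsto u^2$.
\end{proposition}

\begin{proof}
Write $\xi=\nu(h)$ with $h\circ\varphi=h^{-1}\neq h$. Then $\xi$ is not a critical point of $\Delta$, so there are holomorphic coordinates $(u_1,u_2,\Delta)$ on $\C^3$ near $\xi$. Since $\bphi$ preserves $\Delta$, the set $\Xfix$ is given near $\xi$ by the two equations $u_k\circ\bphi=u_k$.

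The map $\nu$ is injective near $h$, and so is a holomorphic chart for the smooth surface $\Delta=0$ at $\xi$. In this chart $\bphi$ is $h'\mapsto(h'\circ\varphi)^{-1}$. The derivative of this map is the transpose of $-\varphi_*$, which does not have the eigenvalue $1$. By the implicit function theorem, $\Xfix$ is smooth at $\xi$, and $\Delta$ is a local coordinate on it.

By Theorem~\ref{thm:equations} and \eqref{eq:Fricke}, the function $\Delta$ on $\Xfix$ is a combination of the $P_{ij}$ with polynomial coefficients. All $P_{ij}$ vanish at $\xi$, so one of them has a simple zero there. As $P_{ij}^2=P_{ii}P_{jj}$ on $\Xfix$, some $P_{ii}$ has a simple zero.

Take $w=P_{ii}$ as the coordinate on a small disc in $\Xfix$ about $\xi$. The quotients $P_{ij}/w$ are holomorphic on this disc, and by Theorem~\ref{thm:equations} its preimage in $\Xirr$ is given by
\[
w=v_i^2,\qquad v_j=v_i\cdot(P_{ij}/w)\quad(j\neq i).
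\]
This is the graph of a holomorphic function of $u=v_i$. Hence $\Xirr$ is smooth at $(\xi,0)$, and $r$ is $u\mapsto u^2$ there. No component of $X(M_\varphi)$ outside $\Xirr$ contains the irreducible character $(\xi,0)$, so this point is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:equations}, $r\colon\Xirr\to\Xfix$ is finite and surjective, and its fibres are the orbits of $\langle\varepsilon\rangle$. At a point of $\Xfix\setminus\mathcal B$, some $P_{ii}$ is non-zero by Proposition~\ref{pro:fixed}. Near this point, the two solutions $v_j=\pm P_{ij}/\sqrt{P_{ii}}$ trivialise $r$ as a two-sheeted covering. Together with Proposition~\ref{pro:local} and Lemma~\ref{lem:dihedral}, this proves (2) and (3).

These local descriptions show that $\Xirr$ has the same dimension at each point as $\Xfix$ has at its image. So (1) follows from Proposition~\ref{pro:curve}. Deleting $\mathcal B$ and its preimage, which both consist of $|\mathcal B|$ smooth points, leaves an unbranched double cover. Hence
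\[
\chi(\Xirr)-|\mathcal B|=2\big(\chi(\Xfix)-|\mathcal B|\big),
\]
and (4) follows from \eqref{eq:count}.
\end{proof}

\section{An example}\label{sec:example}

The figure eight knot complement has monodromy $\varphi(a)=ab$, $\varphi(b)=bab$, with $\tr\varphi_*=3$ and $b_1(\varphi)=1$. The rules \eqref{eq:CH} give
\[
BAB=-x+A+zB,\qquad AB\cdot BAB=-y+B+(yz-x)AB.
\]
Taking traces shows that $\Xfix$ is defined by $z=x$ and $(x-1)(y-1)=1$, so it is isomorphic to $\C^*$. Formula \eqref{eq:P} gives $P_{00}=1+z+yz-x$, and hence
\[
v_0^2=1+xy\qquad\text{on }\Xirr.
\]
At the trivial character this equals $5=2+\tr\varphi_*$, as in Lemma~\ref{lem:central}. It vanishes at the two points with $x=\frac12(-1\pm\sqrt5)$, which form $\mathcal B$. Thus $\chi(\Xirr)=-2$.

\end{document}
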